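\documentclass[twocolumn,amsmath,amssymb,aps,secnumarabic,nofootinbib,floatfix]{revtex4}
\usepackage{amsthm,times,mathptmx,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{2-simple, 2-simplicial 4-polytopes are dense}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $4$-polytope is $2$-simple and $2$-simplicial if each of its edges lies in
exactly three facets and each of its $2$-faces is a triangle. We prove that
every convex body in $\R^4$ is a limit of such polytopes. This settles a
problem that goes back to Gr\"unbaum's book of 1967. Accuracy $\delta$ can be
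reached with $O(\delta^{-3/2})$ vertices, which is the best possible order even
for unrestricted polytopes.

The proof replaces an edge of a simplicial $4$-polytope by a small ring of
vertices, in a way that is compatible with deep vertex truncation. The same
operation shows that every simplicial $3$-polytope is combinatorially a facet
of a $2$-simple, $2$-simplicial $4$-polytope.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

It is classical that the simplicial polytopes, and also the simple polytopes,
are dense in the space of convex bodies \cite[\S5.2]{Grunbaum}. The reason is
that both properties are generic:
\begin{itemize}\setlength{\itemsep}{0pt}
\item points in general position span a simplicial polytope, and
\item half-spaces in general position cut out a simple one.
\end{itemize}

Gr\"unbaum \cite[\S4.5]{Grunbaum} studied polytopes that have part of each
property. A $d$-polytope is \emph{$k$-simplicial} if all of its $k$-faces are
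simplices, and it is \emph{$h$-simple} if its polar is $h$-simplicial. The first
new class consists of the $2$-simple, $2$-simplicial $4$-polytopes, which we
call \emph{2s2s polytopes}. Here the reason above is not available. Apart from
the simplex, a 2s2s polytope has neither its vertices nor its facets in general
position, and a generic perturbation of either kind takes it out of the class.

The question whether these polytopes are nonetheless dense goes back to
Gr\"unbaum's book \cite[\S5.2]{Grunbaum}, and is usually attributed to Walkup.
For a long time even examples were scarce. The first infinite family is due to
Eppstein, Kuperberg and Ziegler \cite{EKZ}, who obtained a 2s2s polytope from
every simplicial $4$-polytope whose edges touch a sphere. Paffenholz and Ziegler
\cite{PZ} observed that the sphere is not needed: It is enough to cut off each
vertex by a hyperplane so that exactly one point of each edge remains. They
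showed that this can be arranged for stacked polytopes. Further families come
from products of polygons (Paffenholz \cite{Paffenholz}) and from local
modifications at a simplex facet (Paffenholz and Werner \cite{PW}). See
\cite[Lecture~3]{Ziegler} for a survey. These constructions give little control
over shape. To our knowledge it was not known whether 2s2s polytopes can
approximate even the round ball.

We prove that 2s2s polytopes are unrestricted both in their shape and in the
types of their facets:

\begin{theorem}
Let $X\subset\R^4$ be a convex body of diameter at most $1$, and let
$0<\delta<1$. Then there is a 2s2s polytope with $O(\delta^{-3/2})$ vertices
within Hausdorff distance $\delta$ of $X$. In particular, 2s2s polytopes are
dense in the space of convex bodies in $\R^4$.
\label{th:dense} \end{theorem}

\begin{theorem}
Every simplicial $3$-polytope is combinatorially equivalent to a facet of a
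2s2s polytope. Dually, every simple $3$-polytope is combinatorially equivalent
to a vertex figure of a 2s2s polytope.
\label{th:facet} \end{theorem}

The implied constant in Theorem~\ref{th:dense} is absolute. The exponent cannot
be improved, because every polytope within distance $\delta$ of a fixed ball has
$\Omega(\delta^{-3/2})$ vertices.

Section~\ref{s:trunc} recalls the truncation of \cite{PZ}. The new ingredient is
in Section~\ref{s:rings}. It is an operation that removes one edge at which the
truncation fails and creates no other such edge. Both theorems are derived from
it in Section~\ref{s:bodies}.

\section{Conventions}
\label{s:conven}

All polytopes are convex, and $f_k(Q)$ is the number of $k$-faces of $Q$. The
\emph{degree} of an edge of a $4$-polytope is the number of facets that contain
it. If $Q$ is simplicial and the edge $bc$ has degree $m$, then these facets are
$bcv_iv_{i+1}$ for a cycle $v_1,\dots,v_m$, the \emph{link} of $bc$. Indices
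along a cycle are read modulo its length.

A \emph{cut} at a vertex $v$ of a polytope $Q$ is an affine function $\phi_v$
that is negative at $v$ and positive at every other vertex. It is enough to
check positivity at the neighbors of $v$. For then $v$ is the unique minimum of
$\phi_v$ on $Q$, and from any other vertex a decreasing edge path leads to $v$
through one of its neighbors.

A \emph{cut system} for $Q$ is a choice of one cut at each vertex. We call an
edge $vw$ \emph{tight} if
\begin{equation}\label{e:tight}
\phi_v(w)\,\phi_w(v)=\phi_v(v)\,\phi_w(w),
\end{equation}
and \emph{slack} if the left side is greater than the right side. Thus $vw$ is
tight if and only if $\phi_v$ and $\phi_w$ vanish at the same point $p_{vw}$ of
the edge. It is slack if and only if both are positive at some point of the
edge.

We often regard $\R^4$ as an affine hyperplane in $\R^5$ that misses the origin.
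Points are then vectors, and affine functions are linear functionals. None of
the definitions above is affected if a vector or a functional is multiplied by a
positive number.

\section{Truncations}
\label{s:trunc}

The following construction is due to Paffenholz and Ziegler \cite{PZ}; it is
called deep vertex truncation in \cite{Ziegler}. When the cuts are the polar
hyperplanes of the vertices, it is dual to the construction of \cite{EKZ}. We
include a proof because we will use the description of the facets.

\begin{proposition}
Let $Q$ be a simplicial $4$-polytope with a cut system in which every edge is
tight. Then
\[
P=\{x\in Q:\phi_v(x)\ge0\text{ for every vertex }v\}
\]
is a 2s2s polytope. Each vertex figure $F_v=Q\cap\{\phi_v=0\}$ is a facet of
$P$, and the vertices of $P$ are the points $p_{vw}$.
\label{p:trunc} \end{proposition}

\begin{proof}
The cap $Q\cap\{\phi_v\le0\}$ is a pyramid with apex $v$ and base $F_v$. The
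vertices of $F_v$ are the points $p_{vw}$. For $w\ne v$, the function $\phi_w$
is positive at all vertices of this pyramid, except that it vanishes at $p_{vw}$
when $vw$ is an edge. Hence two caps share at most one point, and
$F_v\subset P$.

The facets of $P$ are therefore the vertex figures $F_v$ and the remains of the
facets of $Q$. The former are simplicial because $Q$ is. Each of the latter is a
tetrahedron whose four corners have been cut off so that one point of each edge
is left, so it is an octahedron. This identifies the vertices of $P$ and shows
that $P$ is $2$-simplicial.

Each edge of each of these facets has the form $p_{vw}p_{vw'}$, where $vww'$ is
a triangle of $Q$. It lies in $F_v$ and in no other vertex figure. It passes
through the relative interior of the triangle, so it lies in exactly two of the
octahedra. Thus $P$ is $2$-simple.
\end{proof}

\section{Rings}
\label{s:rings}

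Shallow cuts make every edge slack, and our task is to get rid of slack edges.
It does not help to subdivide such an edge $bc$ with a single nearby vertex. The
cut at that vertex would have to reach all of the caps around the link, in many
different directions at once. So we use one new vertex for each facet around
$bc$, with a cut that nearly coincides with that facet. These vertices form a
ring, and one more vertex fills its center.

Given a cycle $v_1,\dots,v_m$, let $\Delta$ be the triangulated disk with this
boundary, with interior vertices $u_1,\dots,u_m$ and $u_*$, and with triangles
\[
v_iv_{i+1}u_i,\qquad v_iu_{i-1}u_i,\qquad u_*u_{i-1}u_i.
\]
See Figure~\ref{f:disk}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}
\foreach \i in {1,...,5}{
  \draw ({18+72*\i}:2.3) -- ({90+72*\i}:2.3) -- ({54+72*\i}:0.95) -- cycle;
  \draw (0,0) -- ({54+72*\i}:0.95) -- ({126+72*\i}:0.95);
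  \fill ({18+72*\i}:2.3) circle (1.5pt);
  \fill ({54+72*\i}:0.95) circle (1.5pt);
  \node at ({18+72*\i}:2.58) {$v_{\i}$};
  \node at ({54+72*\i}:1.35) {$u_{\i}$};
}
\fill (0,0) circle (1.5pt);
\node at (90:0.48) {$u_*$};
\end{tikzpicture}
\caption{The disk $\Delta$ for $m=5$.}
\label{f:disk}
\end{center}
\end{figure}

\begin{lemma}
Let $Q$ be a simplicial $4$-polytope with a cut system, and let $bc$ be a slack
edge with link $v_1,\dots,v_m$. There are points $u_1,\dots,u_m,u_*$,
arbitrarily close to $bc$, such that
\[
Q'=\conv(Q\cup\{u_1,\dots,u_m,u_*\})
\]
has the following properties.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(i)] It is simplicial. Its facets are those facets of $Q$ that do not
contain $bc$, together with the cones from $b$ and from $c$ over the triangles
of $\Delta$.
\item[(ii)] The cut system of $Q$ extends to a cut system of $Q'$ in which every
edge with a new endpoint is tight.
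\end{itemize}
\label{l:ring} \end{lemma}

The proof occupies the rest of this section. We first solve the equations
\eqref{e:tight} for the intended edges, and then check that the solution has the
intended convex hull.

\subsection{Coordinates}

We work in $\R^5$. Choose a point $o$ of the edge $bc$ at which $\phi_b$ and
$\phi_c$ are positive. Then all cuts of $Q$ are positive at $o$. Rescale $b$ and
$c$ so that $o=b+c$, and put
\[
\beta_b=-\frac{\phi_b(b)}{\phi_b(o)},\quad
\beta_c=-\frac{\phi_c(c)}{\phi_c(o)},\quad
K=1+\beta_b+\beta_c.
\]
The numbers $\beta_b$ and $\beta_c$ are positive, so $K>1$.

Let $V=\ker\phi_b\cap\ker\phi_c$. Since $bc$ is slack,
$\phi_b(b)\phi_c(c)-\phi_b(c)\phi_c(b)\ne0$, and hence
\[
\R^5=\R b\oplus\R c\oplus V.
\]
Let $\pi:\R^5\to V$ be the projection, and write
\[
v_j=\alpha_jb+\gamma_jc+y_j,\qquad y_j\in V.
\]
The image under $\pi$ of the cone over $Q$ is a pointed $3$-dimensional cone
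$\cC$. Its faces correspond to the faces of $Q$ that contain $bc$. In
particular its extreme rays are spanned by $y_1,\dots,y_m$, in this cyclic
order.

Let $\eps>0$ be small. For each index $k\in\{1,\dots,m,*\}$ we will choose a
vector $x_k\in V$ and a functional $n_k\in V^*$ with
\[
h_k=n_k(x_k)>0.
\]
The new vertex is
\[
u_k=o+\eps x_k.
\]
With $r_k=\eps h_k/K$, its cut will be the functional $\psi_k$ given by
\[
\psi_k(b)=\beta_br_k,\qquad \psi_k(c)=\beta_cr_k,\qquad \psi_k|_V=-n_k.
\]
Then $\psi_k(o)=\eps h_k-r_k$, so for all indices $k$ and $l$,
\begin{equation}\label{e:values}
\psi_k(u_l)=\eps\bigl(h_k-n_k(x_l)\bigr)-r_k.
\end{equation}
In particular $\psi_k(u_k)=-r_k<0$.

There are three kinds of new edges.

First, consider $u_kb$ and $u_kc$. Since $\phi_b(u_k)=\phi_b(o)$ and
$\phi_c(u_k)=\phi_c(o)$, these pairs satisfy \eqref{e:tight} by the definition
of $\beta_b$ and $\beta_c$.

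Second, consider $u_ku_l$. If $s$ and $s'$ are positive, then the equation
$(s-1)(s'-1)=1$ is equivalent to $1/s+1/s'=1$, which forces $s,s'>1$. So by
\eqref{e:values}, the pair satisfies \eqref{e:tight}, with $\psi_k(u_l)$ and
$\psi_l(u_k)$ positive, provided that
\begin{equation}\label{e:inner}
\frac{h_k}{h_k-n_k(x_l)}+\frac{h_l}{h_l-n_l(x_k)}=K
\end{equation}
and both denominators are positive.

Third, consider $u_iv_j$ with $j\in\{i,i+1\}$. Here \eqref{e:tight} says that
$\psi_i(v_j)=-r_i\phi_{v_j}(v_j)/\phi_{v_j}(u_i)$, that is,
\begin{equation}\label{e:outer}
n_i(y_j)=\frac{\eps h_i}{K}\Bigl(\alpha_j\beta_b+\gamma_j\beta_c
+\frac{\phi_{v_j}(v_j)}{\phi_{v_j}(o+\eps x_i)}\Bigr).
\end{equation}
If this holds and $\phi_{v_j}(u_i)>0$, then $\psi_i(v_j)>0$.

\subsection{Solving the equations}

Choose $x_*\in V$ such that $-x_*$ is interior to $\cC$. For each $i$, the
vectors $x_*,y_i,y_{i+1}$ form a basis of $V$. Define $n_i^0\in V^*$ by
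\[
n_i^0(x_*)=1,\qquad n_i^0(y_i)=n_i^0(y_{i+1})=0.
\]
Then $\cC$ is given by the inequalities $n_i^0\le0$. Let $n_*$ be the average
of the $n_i^0$. It is negative on $\cC\setminus\{0\}$, and $h_*=n_*(x_*)=1$. Let
$U\subset V$ be the plane $\ker n_*$.

For a tuple $n=(n_1,\dots,n_m)$ of functionals with $n_i(x_*)=1$, let
\[
\Pi(n)=\{z\in U:n_i(z)\le1\text{ for }i=1,\dots,m\}.
\]
The set $\Pi(n^0)$ is the cross-section $\cC\cap\{n_*=-1\}$ translated by $x_*$.
So it is a convex $m$-gon whose sides lie, in cyclic order, on the lines
$n_i^0=1$. Fix a closed ball $\cN$ of such tuples, centered at $n^0$, so small
that the corresponding statement holds for every $n\in\cN$. Let $q_i$ be the
vertex of $\Pi(n)$ at which $n_{i-1}=n_i=1$. The numbers
\[
A_i=1-n_{i-1}(q_{i+1}),\qquad B_i=1-n_i(q_{i-1})
\]
are positive and depend continuously on $n$. Let $\mu>0$ be a common lower bound
for them on $\cN$.

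For large $D>0$, define $H>1$ and $C$ by
\begin{equation}\label{e:HC}
\frac{H}{H-1}+\frac{1}{1+D}=K,\qquad C=\frac{K(H+D)}{H}.
\end{equation}
This is possible because $K>1$. As $D\to\infty$ we have $H\to K/(K-1)$ and
$C\to\infty$. Fix $D$ so large that $C\ge4/\mu$. None of these choices depends
on $\eps$.

Given $n\in\cN$ and $\theta\in[0,\frac12]^m$, we mark a point on each side of
$\Pi(n)$, and use it to define $x_i$:
\begin{align*}
z_i&=(1-\theta_i)q_i+\theta_iq_{i+1},\\
x_i&=-Dx_*+(H+D)z_i.
\end{align*}
Then
\begin{equation}\label{e:table}
n_*(x_j)=-D,\qquad n_i(x_j)=-D+(H+D)\,n_i(z_j).
\end{equation}
In particular $h_i=H$. Equation \eqref{e:inner} for the pair $u_iu_*$ is now the
first equation of \eqref{e:HC}, so it holds for all $n$ and $\theta$. Moreover
\begin{align*}
1-n_{i-1}(z_i)&=\theta_iA_i,\\
1-n_i(z_{i-1})&=(1-\theta_{i-1})B_i.
\end{align*}
So equation \eqref{e:inner} for the pair $u_{i-1}u_i$ becomes
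\begin{equation}\label{e:ring}
\frac{1}{\theta_iA_i}+\frac{1}{(1-\theta_{i-1})B_i}=C.
\end{equation}

It remains to solve \eqref{e:outer} and \eqref{e:ring} together. Define a map
$(n,\theta)\mapsto(n',\theta')$ on the compact convex set
$\cN\times[0,\frac12]^m$ as follows. Put
\[
\theta_i'=\frac{1}{A_i}
\Bigl(C-\frac{1}{(1-\theta_{i-1})B_i}\Bigr)^{-1}.
\]
The expression in parentheses is at least $4/\mu-2/\mu$, so
\begin{equation}\label{e:range}
\frac{1}{A_iC}\le\theta_i'\le\frac12.
\end{equation}
Let $n_i'$ be the functional with $n_i'(x_*)=1$ whose values at $y_i$ and
$y_{i+1}$ are given by the right side of \eqref{e:outer}. The vectors $x_i$ are
uniformly bounded and $\phi_{v_j}(o)>0$. Hence $n'=n^0+O(\eps)$, uniformly in
$n$ and $\theta$.

For all small $\eps$ the map is therefore continuous and sends its domain into
itself. By Brouwer's theorem it has a fixed point. At a fixed point
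\eqref{e:outer} and \eqref{e:ring} hold, so all of the intended edges satisfy
\eqref{e:tight}.

From now on $\eps$ runs through a sequence tending to $0$ along which the fixed
points converge. The limit has the form $(n^0,\theta^0)$. It satisfies
\eqref{e:ring}, and $0<\theta_i^0\le\frac12$ by \eqref{e:range}. We write
$z_i^0$ and $x_i^0$ for the limits of $z_i$ and $x_i$, and we put $x_*^0=x_*$.
Each $z_i^0$ lies in the relative interior of the $i$th side of $\Pi(n^0)$.

\subsection{The convex hull}

\begin{lemma}
For each triangle $\tau$ of $\Delta$ there are $\nu\in V^*$ and $M>0$ with the
following properties.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(a)] The functional $\nu$ is non-positive on $\cC$, and its zero set in
$\cC$ is the face spanned by the $y_j$ with $v_j\in\tau$.
\item[(b)] We have $\nu(x_k^0)\le M$, with equality exactly when $u_k\in\tau$.
\item[(c)] The $y_j$ with $v_j\in\tau$ and the $x_k^0$ with $u_k\in\tau$ together
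form a basis of $V$.
\end{itemize}
\label{l:support} \end{lemma}

\begin{proof}
All quantities are taken in the limit, so we drop the superscript $0$.

For $\tau=v_iv_{i+1}u_i$, take $\nu=n_i$ and $M=H$. Property (a) is clear.
Property (b) follows from \eqref{e:table}, since $n_i(z_j)<1$ for $j\ne i$ and
$n_i(x_*)=1<H$. Property (c) holds because $\nu(x_i)\ne0$.

For $\tau=v_iu_{i-1}u_i$, take
\[
\nu=\frac{n_{i-1}}{C\theta_iA_i}+\frac{n_i}{C(1-\theta_{i-1})B_i}.
\]
By \eqref{e:ring} this is a convex combination with positive coefficients, which
gives (a). Also
\[
\nu(q_i)=1,\qquad \nu(z_{i-1})=\nu(z_i)=1-\frac1C.
\]
The chord $z_{i-1}z_i$ of the polygon strictly separates $q_i$ from the other
points $z_j$, so $\nu(z_j)<1-1/C$ for these. Thus among $x_1,\dots,x_m$, the
functional $\nu$ is largest exactly at $x_{i-1}$ and $x_i$. Its value there is
\[
M=-D+(H+D)\Bigl(1-\frac1C\Bigr)=H\,\frac{K-1}{K}.
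\]
By \eqref{e:HC} we have $H/(H-1)<K$, which says that $M>1$. Since $\nu(x_*)=1$,
this proves (b). For (c), applying $\nu$ to a linear dependence would show that
the non-zero vector $x_i-x_{i-1}\in U$ is a multiple of $y_i$. But
$y_i\notin U$.

For $\tau=u_*u_{i-1}u_i$, let $\nu'$ and $M'>1$ be the functional and the value
from the previous case. Choose $\lambda\in(0,1)$ with
$\lambda M'-(1-\lambda)D=1$, and take
\[
\nu=\lambda\nu'+(1-\lambda)n_*,\qquad M=1.
\]
Then $\nu$ is negative on $\cC\setminus\{0\}$, which is (a). Property (b) holds
because $\nu(x_*)=1$ and $n_*$ equals $-D$ at all of $x_1,\dots,x_m$. Finally,
$x_*$ is not on the line through $x_{i-1}$ and $x_i$, as $n_*$ shows. These three
points lie in the plane $\nu=1$, so they form a basis.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ring}]
The vectors $u_k$ converge to $o$. After rescaling, they are points of $\R^4$ as
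close to $bc$ as we please.

Let $\tau$ be a triangle of $\Delta$, with $\nu$ and $M$ as in
Lemma~\ref{l:support}. By (c), for small $\eps$ there is a unique
$\nu_\eps\in V^*$ with
\begin{align*}
\nu_\eps(x_k)&=M &&\text{for }u_k\in\tau,\\
\nu_\eps(y_j)&=\eps M\gamma_j &&\text{for }v_j\in\tau,
\end{align*}
and $\nu_\eps\to\nu$. Define a functional $g$ on $\R^5$ by
\[
g(b)=0,\qquad g(c)=\eps M,\qquad g|_V=-\nu_\eps.
\]
It vanishes at $b$ and at the three vertices of $\tau$, and these four vectors
are linearly independent. (In a dependence, the $V$-components force the
coefficients of the vertices of $\tau$ to vanish, by (c).) It is positive at
$c$. At a new vertex $u_k\notin\tau$ it has the value
$\eps(M-\nu_\eps(x_k))$, which is positive for small $\eps$ by (b). At any
remaining vertex $w$ of $Q$ it converges to $-\nu(\pi(w))$. This is positive by
(a), because the face of $Q$ on which $\nu\circ\pi$ vanishes is the simplex
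spanned by $b$, $c$ and the $v_j\in\tau$. Thus the cone from $b$ over $\tau$ is
a facet of $Q'$. The same argument applies with $b$ and $c$ exchanged.

A facet of $Q$ that does not contain $bc$ has $o$ strictly on its inner side. So
it remains a facet of $Q'$ for small $\eps$.

We have found all of the facets listed in (i). Each triangle of one of these
tetrahedra lies in a second one, because the cones over $\Delta$ form a ball with
the same boundary as the union of the facets $bcv_iv_{i+1}$. Since the dual graph
of $Q'$ is connected, there are no other facets. This proves (i).

By (i), the edges with a new endpoint are exactly the pairs for which we solved
\eqref{e:tight}. Each $\psi_k$ is negative at $u_k$ and positive at its
neighbors, so it is a cut. The old cuts are positive at $o$, and hence at the
new vertices when $\eps$ is small. This proves (ii).
\end{proof}

\begin{remark}
The lemma assumes nothing about the degree of $bc$, the shape of its link, or
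the depth of the old cuts. This is what allows us to repeat it. Each application
leaves very thin facets behind, and the next one starts from them.
\end{remark}

\section{Convex bodies and facets}
\label{s:bodies}

\begin{proposition}
Let $Q_0$ be a simplicial $4$-polytope with a cut system in which every edge is
tight or slack. By adding vertices arbitrarily close to the slack edges, one can
obtain a simplicial polytope $Q$ such that:
\begin{itemize}\setlength{\itemsep}{0pt}
\item the vertices of $Q_0$ are vertices of $Q$, and the cut system extends to
one in which every edge of $Q$ is tight;
\item every facet of $Q_0$ without a slack edge is a facet of $Q$; and
\item $f_1(Q)\le148\,f_3(Q_0)$.
\end{itemize}
\label{p:complete} \end{proposition}

\begin{proof}
Apply Lemma~\ref{l:ring} to the slack edges of $Q_0$ one after another. Each step
deletes one of them, keeps all other edges and all existing cuts, and adds only
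tight edges. This gives the first two assertions.

A step at an edge of degree $m$ increases the number of edges by $6m+1$. It
raises the degrees of the edges $bv_i$, $cv_i$ and $v_iv_{i+1}$ by one, and does
not change the degree of any other surviving edge. It creates no new face whose
vertices are all old. So the degree of an edge $e$ of $Q_0$ can grow only at a
step whose edge shares a facet of $Q_0$ with $e$. If $e$ has degree $k_e$ in
$Q_0$, there are $3k_e$ such edges, and the degree of $e$ never exceeds $4k_e$.
Since $\sum k_e=6f_3(Q_0)$,
\[
f_1(Q)\le2f_1(Q_0)+144f_3(Q_0).
\]
Finally, a simplicial $4$-polytope satisfies $f_1=f_0+f_3\le2f_3$.
\end{proof}

\subsection{Approximation}

\begin{proof}[Proof of Theorem~\ref{th:dense}]
Choose a simplicial polytope $Q_0$ within distance $\delta/2$ of $X$. At each
vertex $v$ choose a cut so shallow that, on every segment from $v$ to another
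vertex, it vanishes before the midpoint and within distance $\delta/2$ of $v$.
Then all edges are slack.

Apply Proposition~\ref{p:complete}, with all new vertices within distance
$\delta/2$ of $Q_0$, and then Proposition~\ref{p:trunc}. The result is a 2s2s
polytope $P\subset Q$ with at most $148f_3(Q_0)$ vertices. Every point of $P$ is
within $\delta/2$ of $Q_0$. Conversely, for each vertex $v$ of $Q_0$, the
polytope $P$ contains
\[
F_v\supset Q_0\cap\{\phi_v=0\},
\]
which has a point within $\delta/2$ of $v$. By convexity, every point of $Q_0$ is
within $\delta/2$ of $P$. Thus $P$ is within distance $\delta$ of $X$. This
proves density.

For the bound on the number of vertices we use the following theorem of Arya,
Arya, da Fonseca and Mount \cite{AAFM}: For fixed $d$, a convex body in $\R^d$ of
bounded diameter and of width at least $\eta$ is within Hausdorff distance $\eta$
of a polytope with $O(\eta^{-(d-1)/2})$ faces in total. Apply it with
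$\eta=\delta/8$ to the $(\delta/4)$-neighborhood of $X$, and make the resulting
polytope simplicial by pulling its vertices very slightly
\cite[\S5.2]{Grunbaum}. This divides a facet with $s$ two-dimensional faces into
fewer than $4s$ tetrahedra. So we can take $f_3(Q_0)=O(\delta^{-3/2})$.
\end{proof}

\subsection{Prescribed facets}

\begin{proof}[Proof of Theorem~\ref{th:facet}]
By the Koebe--Andreev--Thurston theorem (see \cite[Lecture~1]{Ziegler}), the
given simplicial $3$-polytope has a realization $S\subset\R^3$ that contains the
origin in its interior and whose edges are all tangent to the unit sphere. For a
vertex $v$ of $S$, the function
\[
\chi_v(x)=\frac{1-v\cdot x}{|v|^2-1}
\]
equals $-1$ at $v$ and vanishes at the tangency points of the edges at $v$. These
functions form a cut system for $S$ in which all edges are tight.

Let $Q_0\subset\R^3\times\R$ be the bipyramid over $S\times\{0\}$ with apexes
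$w=(0,1)$ and $w'=(0,-\eta)$. Put
\begin{align*}
\phi_v(x,t)&=\chi_v(x)+t\bigl(1-\chi_v(0)\bigr),\\
\phi_w(x,t)&=1-2t,\\
\phi_{w'}(x,t)&=N(t+\eta)-1.
\end{align*}
Since $\chi_v(0)>0$, we can choose $\eta>0$ so small that every $\phi_v$ is
positive at $w'$. For large $N$ we then have a cut system in which the edges at
$w'$ are slack. The edges of $S$ are tight, and so are the edges $vw$, because
$\phi_v(w)=\phi_w(v)=1$.

No facet at $w$ has a slack edge. So Proposition~\ref{p:complete} changes none of
these facets, and the vertex figure $F_w$ remains a copy of $S$ scaled by
$\frac12$. By Proposition~\ref{p:trunc} it is a facet of a 2s2s polytope. The
second assertion follows by polarity, which preserves the class of 2s2s
polytopes.
\end{proof}

Our method is specific to dimension four. Lemma~\ref{l:ring} uses that the link
of an edge is a cycle, so that the equations \eqref{e:ring} form a single closed
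chain. It does not answer the following question.

\begin{question}
For $d\ge5$, are the $2$-simple, $2$-simplicial $d$-polytopes dense in the space
of convex bodies in $\R^d$? Can the $(d-2)$-simple, $2$-simplicial ones
approximate the ball?
\end{question}

\end{document}
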